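\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,cite,fullpage}

\title{Factorial negativity of physical Wigner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\ox}{\otimes}
\newcommand{\dg}{\dagger}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\pp}{\bm{p}}
\newcommand{\rr}{\bm{r}}
\newcommand{\uu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\zz}{\bm{z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exa}{Example}

\begin{document}

\maketitle

\begin{abstract}
Bose and Fermi statistics can be read off a Wigner function through an
exchange relation, due to O'Connell and Wigner and simplified by
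Benavides-Riveros and Gracia-Bond\'ia. We make this criterion
quantitative, for any spin. If the Wigner function of a pure $n$-body
state has mean overlap $-\dl<0$ with its exchanged version, then its
$L^1$ norm is at least $c^n(n!)^{\sqrt\dl/2}$. Fermions are the case
$\dl=1$, and the exponent is optimal for every~$\dl$. The proof rests on
a fermionic form of Lieb's $L^t$ inequalities, with the optimal power of
$n!$ for every $t\ge1$.
\end{abstract}

\section{Introduction and history}

Consider $n\ge2$ particles in $\R^d$ with $q$ spin states each, so that
the one-body space is $\hh=L^2(\R^d)\ox\C^q$. With $\hbar=1$, the Wigner
function~\cite{Wigner} of a density matrix $\rho$ on $\hh^{\ox n}$ is
the spin matrix
\begin{equation}
\mathcal W_\rho(\xx;\pp)=\frac1{\pi^{dn}}\int
\rho(\xx-\zz;\xx+\zz)\,e^{2i\pp\cdot\zz}\,d\zz,
\qquad \xx,\pp\in\R^{dn}.
\label{eq:def}
\end{equation}
Its trace $W_\rho$ is the \textit{spin-free} Wigner function. This is
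real and, when integrable, has total mass one. The excess of
$\int|W_\rho|$ over one is the usual measure of its
negativity~\cite{KZ}.

O'Connell and Wigner~\cite{OW} found the conditions under which
\eqref{eq:def} describes bosons or fermions. Benavides-Riveros and
Gracia-Bond\'ia~\cite{BG} reduced them, for spins $0$ and $1/2$, to a
sign rule. After a Fourier transform in the relative position of two
particles, the Wigner function depends on two momenta, and it must be
even or odd under their interchange. Paul~\cite{Paul} later described
the same exchange as a metaplectic transformation.

These results are exact identities. They leave two questions open. What
does the Fermi sign force on the size and shape of a Wigner function?
And how much of that remains when the identity holds only in part?

The general results available give little information here. By Hudson's
theorem~\cite{Hudson,SC}, a pure state with nonnegative Wigner function
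is Gaussian. Spinless fermions in a pure state therefore have some
negativity, but the theorem gives no amount. Lieb's sharp $L^t$ and
entropy inequalities~\cite{Lieb} are saturated by Gaussians and take no
account of statistics. Salcedo~\cite{Salcedo} studied entropic
localization under antisymmetry, but for one pair of particles only. We
know of no earlier bound on the negativity of all pure fermionic states
that grows with~$n$.%
\footnote{For the Husimi function a gain of $1/n!$ holds pointwise, by
Hadamard's inequality. There is no pointwise gain for Wigner functions:
any state of definite parity attains the largest possible value
$|W_\rho|=\pi^{-dn}$ at the origin.}

We answer both questions. Let $\eps(\rho)\in[-1,1]$ be the normalized
overlap between the two sides of the exchange relation of~\cite{BG},
averaged over pairs. The theorem of~\cite{BG} identifies the endpoints:
$\eps=1$ for bosons and $\eps=-1$ for fermions. We treat the interval
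between them as well. Every value $\eps>0$ is compatible with a positive
Wigner function. On the other side, over pure states,
\begin{equation}
\inf_{\eps(\rho)\le-\dl}\ \log\int|W_\rho|
=\tfrac12\sqrt\dl\;n\log n+O(n),\qquad 0<\dl\le1,
\label{eq:main}
\end{equation}
with an error depending only on $d$ and~$q$. In particular, the least
$L^1$ norm for $n$ fermions in a pure state is $\sqrt{n!}\,e^{O(n)}$. No
assumption on energy, support or correlations is needed. The lower bound
extends to mixed states at the price of a factor $\tr\rho^2$.

The main step is a bound of order $1/n!$ on the fourth power integral of
a fermionic Wigner function, obtained by removing particles one at a
time. Each removal is controlled by a device of Bell~\cite{Bell}: a
product of cubic fermion operators is bounded by their anticommutator,
which has lower degree. This is the $T_2$ condition of density matrix
theory~\cite{Erdahl}. We use it in the way Christiansen~\cite{Chr} did
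to complement Yang's bound~\cite{Yang} on the two-body density matrix;
see also~\cite{T2} for recent bounds on sums of pair operators.

Section~2 defines $\eps$ and proves the quartic inequality. Section~3
shows, on the harmonium ground state, that the resulting powers of $n!$
are optimal. Section~4 proves the lower bound in~\eqref{eq:main}.
Section~5 gives the matching upper bound and two applications, and
Section~6 lists what remains open.

\section{The basic theorems}

Fix a pair $i<j$, with intracule coordinates
$\rr=(\xx_i-\xx_j)/\sqrt2$ and $\pp=(\pp_i-\pp_j)/\sqrt2$, and suppress
all other variables. Following~\cite{BG}, put
$$
\tilde\omega_{ij}(\vv,\pp)=\int\mathcal W_\rho\,e^{2i\vv\cdot\rr}\,d\rr,
\qquad
\tilde\omega^{\rm ex}_{ij}(\vv,\pp)=S_{ij}\,\tilde\omega_{ij}(\pp,\vv),
$$
where $S_{ij}$ swaps the two spins. In the intracule variables,
$\tilde\omega_{ij}$ is a constant times
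$\iint\rho(\rr-\zz;\rr+\zz)\,e^{2i(\pp\cdot\zz+\vv\cdot\rr)}\,d\zz\,d\rr$.
Multiplying $\rho$ on the left by the transposition $\tau_{ij}$
interchanges $\rr$ and $\zz$ in the kernel and applies~$S_{ij}$. Hence
$\tilde\omega^{\rm ex}_{ij}$ is the transform of $\tau_{ij}\rho$. We
define the \textit{exchange index} by the first equality below; the
second is Plancherel's theorem:
\begin{equation}
\eps(\rho):=\binom n2^{-1}\sum_{i<j}
\frac{\langle\tilde\omega_{ij},\tilde\omega^{\rm ex}_{ij}\rangle}
{\langle\tilde\omega_{ij},\tilde\omega_{ij}\rangle}
=\binom n2^{-1}\sum_{i<j}\frac{\tr(\rho^2\tau_{ij})}{\tr\rho^2}.
\label{eq:index}
\end{equation}
The inner products run over all variables and spin entries. Thus
$\eps=\pm1$ if and only if
$\tilde\omega_{ij}=\pm\tilde\omega^{\rm ex}_{ij}$ for all pairs, if and
only if $\rho$ is bosonic or fermionic, respectively. This is the
criterion of~\cite{BG}, with its proof, written for any spin. In
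general, $2(1+\eps)$ is the mean squared relative error in the Fermi
relation.

It is convenient to treat spin as one more phase space variable. Choose
$q^2$ unitary $q\times q$ matrices $\sigma^\kappa$, orthogonal for the
trace inner product, with $\sigma^0=1$. Products of clock and shift
matrices will do. For $q=2$ the Pauli matrices give the components used
in~\cite{OW,BG}. Let
$\Pi_{\xx,\pp}\psi(\yy)=e^{2i\pp\cdot(\yy-\xx)}\psi(2\xx-\yy)$ be the
one-body displaced parity operator~\cite{Grossmann,Royer}, and set
$$
u=(\xx,\pp,\kappa),\qquad T_u=\Pi_{\xx,\pp}\ox\sigma^\kappa,\qquad
\int du=\Bigl(\frac2\pi\Bigr)^d\frac1q\sum_\kappa\int d\xx\,d\pp .
$$
For an $n$-body operator $X$, write
$T_{\uu}=T_{u_1}\ox\dots\ox T_{u_n}$ and $V_X(\uu)=\tr(XT_{\uu})$. Where
all the $\kappa$ vanish, $V_\rho=\pi^{dn}W_\rho$. On operators,
$\|\cdot\|_1$ and $\|\cdot\|_2$ denote the trace and Hilbert--Schmidt
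norms. The rest of this section uses only two properties:
\begin{equation}
\|T_u\|\le1,\qquad \int|V_X|^2=\|X\|_2^2 .
\label{eq:frame}
\end{equation}
The second is Moyal's identity, valid for any number of particles. It
defines $V_X$ for every Hilbert--Schmidt~$X$.

Both properties survive compression of the $T_u$ to a subspace, so we
first take $\hh=\C^D$. The second one then reads
$\int\overline{(T_u)_{ik}}\,(T_u)_{jl}\,du=\dl_{ij}\dl_{kl}$. Write
$\Lambda^r$ for the antisymmetric tensors of order~$r$. Take the tensor
product of two copies of the Fock space $\bigoplus_r\Lambda^r$, with
annihilation operators $a_i$ on the first and $b_k$ on the second. The
two families commute with each other. Define
$$
B_u=\sum_{i,k}(T_u)_{ik}\,a_ib_k,\qquad
C_u=\sum_{i,k}(T_u)_{ik}\,a_i^\dg b_k .
$$

\begin{lem}
Let $E$ be a set of one-body phase space points, of finite measure
$\mu$. On $\Lambda^{n_a}\ox\Lambda^{n_b}$, with $N=n_a+n_b$,
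\begin{equation}
\int_EB_u^\dg B_u\,du\le\frac N2(\mu+1),\qquad
\int_EC_u^\dg C_u\,du\le\frac N2(\mu+1)+n_b\,\mu .
\label{eq:local}
\end{equation}
\end{lem}

\begin{proof}
We treat both inequalities together. Put $e_{ij}=a_i^\dg a_j$ in the
first case and $e_{ij}=-a_j^\dg a_i$ in the second. Write
$\bb(A)=\sum A_{kl}b_k^\dg b_l$, and for a matrix $M$ on $\C^D\ox\C^D$
let
$$
H(M)=\sum M_{ik,jl}\,e_{ij}\,b_k^\dg b_l,\qquad
L(M)=\sum M_{ik,il}\,b_k^\dg b_l .
$$
Suppose $M_{ik,jl}=\overline{T_{ik}}\,T_{jl}$ for some matrix $T$, and
form $B$ and $C$ from~$T$. Then $L(M)=\bb(T^\dg T)\ge0$. Moreover
$H(M)=B^\dg B$ in the first case, and $H(M)+L(M)=C^\dg C$ in the second.
Every positive $M$ is a sum of such matrices, so $M\mapsto H(M)+L(M)$
preserves order in both cases.

From now on
$M_{ik,jl}=\int_E\overline{(T_u)_{ik}}\,(T_u)_{jl}\,du$ and $H=H(M)$.
By~\eqref{eq:frame}, $0\le M\le1$ and $L(M)\le n_b\mu$. Consequently
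\begin{equation}
H(M^2)+L(M^2)\le H+n_b\,\mu,
\label{eq:order}
\end{equation}
and it suffices to prove $H\le\frac N2(\mu+1)$. We may assume
$n_a,n_b\ge1$, since otherwise $H=0$.

Let $J_{ij}=\sum_{k,l}M_{ik,jl}\,b_k^\dg b_l=J_{ji}^\dg$. Then
$H=\sum_ia_i^\dg Q_i$, with $Q_i=\sum_jJ_{ij}a_j$ in the first case and
$Q_i=-\sum_jJ_{ji}a_j$ in the second. For expectations in a unit vector,
the Cauchy--Schwarz inequality gives
\begin{equation}
\frac{\langle H\rangle^2}{n_a}\le\sum_i\langle Q_i^\dg Q_i\rangle
\le\sum_i\langle Q_i^\dg Q_i+Q_iQ_i^\dg\rangle .
\label{eq:bell}
\end{equation}
In both cases the anticommutation relations of the $a_i$ yield
$$
\sum_i(Q_i^\dg Q_i+Q_iQ_i^\dg)
=\sum_{i,j,m}[J_{mi},J_{ij}]\,e_{mj}+\sum_{i,j}J_{ij}J_{ji}.
$$
To evaluate these two sums, introduce for $u,u'\in E$ the commuting
operators
$$
F=\sum_{j,m}(T_uT_{u'}^\dg)_{jm}\,e_{mj},\qquad G=\bb(T_u^\dg T_{u'}).
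$$
Interchanging $u$ and $u'$ replaces each by its adjoint. All double
integrals below are over $E\times E$. From
$[\bb(A),\bb(A')]=\bb([A,A'])$ and
$\sum_{i,s}M_{ik,js}M_{ms,il}
=\iint(T_u^\dg T_{u'})_{kl}(T_uT_{u'}^\dg)_{jm}$ we get
$$
\sum_{i,j,m}[J_{mi},J_{ij}]\,e_{mj}=H(M^2)-\iint GF .
$$
For the other sum, use
$\sum_{i,j}M_{ik,jl}M_{js,it}
=\iint(T_u^\dg T_{u'})_{kt}(T_{u'}^\dg T_u)_{sl}$ together with
$$
b_k^\dg b_l\,b_s^\dg b_t
=\dl_{ls}\,b_k^\dg b_t+\dl_{ts}\,b_k^\dg b_l-b_k^\dg b_t\,b_s^\dg b_l .
$$
The three terms give, in this order,
$$
\sum_{i,j}J_{ij}J_{ji}
=L(M^2)+\iint\bb(T_u^\dg T_{u'}T_{u'}^\dg T_u)-\iint GG^\dg .
$$
The middle one is at most $n_b\mu^2$. With \eqref{eq:order} and
\eqref{eq:bell}, we obtain
\begin{equation}
\frac{\langle H\rangle^2}{n_a}\le\langle H\rangle+n_b(\mu+\mu^2)
-\iint\bigl\langle G\,(F+G^\dg)\bigr\rangle .
\label{eq:half}
\end{equation}

Now interchange the roles of $a$ and $b$, and replace $T_u$ by its
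transpose in the first case, by its adjoint in the second. This
preserves \eqref{eq:frame} and leaves $H$ unchanged. It turns $(F,G)$
into $(G^\dg,F^\dg)$ in the first case and into $(-G,-F)$ in the second.
After renaming $u\leftrightarrow u'$ in the second case,
\eqref{eq:half} becomes in both
$$
\frac{\langle H\rangle^2}{n_b}\le\langle H\rangle+n_a(\mu+\mu^2)
-\iint\bigl\langle F^\dg(F+G^\dg)\bigr\rangle .
$$
Add this to~\eqref{eq:half}. The integrands combine into
$(F+G^\dg)^\dg(F+G^\dg)\ge0$, which can be dropped. Since
$1/n_a+1/n_b\ge4/N$, the number $y=2\langle H\rangle/N$ satisfies
$y^2\le y+\mu+\mu^2$. That is, $(y+\mu)(y-\mu-1)\le0$, so $y\le\mu+1$.
\end{proof}

The point of the lemma is that both bounds are linear in the number of
particles and independent of~$D$. We now return to arbitrary~$\hh$.
Divide the particles into disjoint blocks of sizes $k_1,k_2,\dots$, with
$\sum_jk_j=n$. The \textit{block antisymmetrizer} $P$ projects onto the
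vectors that are antisymmetric within each block. A single block means
Fermi statistics, while blocks of size one impose no condition.

\begin{thm}
Let $P$ be a block antisymmetrizer. If $X=PXP$ is Hilbert--Schmidt and
$Y=PYP$ is of trace class, then
\begin{equation}
\int|V_X|^2\,|V_Y|^2\le K\,\|X\|_2^2\,\|Y\|_1^2,\qquad
K=\frac{(3e/2)^n}{\prod_jk_j!}\,.
\label{eq:quartic}
\end{equation}
\end{thm}

\begin{proof}
Compress $X$ and $Y$ by $R^{\ox n}$, where the finite rank projectors
$R$ increase to the identity. The hypotheses are preserved, $V_X$
converges in $L^2$, and $V_Y$ converges uniformly. So we may take
$\hh=\C^D$. A singular value decomposition
$Y=\sum_\nu s_\nu|\Phi_\nu\rangle\langle\Psi_\nu|$ gives
$|V_Y(\uu)|\le\sum_\nu s_\nu\|PT_{\uu}\Phi_\nu\|$. By Minkowski's
inequality it is enough to show that
\begin{equation}
\int|V_X(\uu)|^2\,\|PT_{\uu}\Phi\|^2\,d\uu\le K\,\|X\|_2^2\,\|\Phi\|^2
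\qquad\text{whenever }\Phi=P\Phi .
\label{eq:vector}
\end{equation}

Suppose first that there is one block. Let
$\Xi_0\in\Lambda^n\ox\Lambda^n$ have the entries of the transpose of $X$
as its components, and let
$\xi_0=1\ox\Phi\in\Lambda^0\ox\Lambda^n$. An annihilation operator acts
on $\Lambda^r$ by fixing the first index and multiplying by $\sqrt r$.
Therefore
\begin{equation}
|V_X(\uu)|=\frac1{n!}\,\|B_{u_n}\cdots B_{u_1}\Xi_0\|,\qquad
\|PT_{\uu}\Phi\|=\frac1{n!}\,\|C_{u_n}\cdots C_{u_1}\xi_0\| .
\label{eq:strings}
\end{equation}
We claim that for $1\le r\le n$ and unit vectors
$\Xi\in\Lambda^r\ox\Lambda^r$, $\xi\in\Lambda^{n-r}\ox\Lambda^r$,
\begin{equation}
\int\|B_u\Xi\|^2\,\|C_u\xi\|^2\,du
\le r^2\Bigl(\frac{3n}2+1+\frac n{2r}\Bigr).
\label{eq:step}
\end{equation}
Put $f(u)=\|B_u\Xi\|^2/r$ and $g(u)=\|C_u\xi\|^2$. By \eqref{eq:frame},
$\int f=r$. Also $g\le r(n-r+1)$. Indeed, $C_u$ is $\sqrt{r(n-r+1)}$
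times the contraction that applies $T_u$ to one particle of the second
factor, moves it to the first, and antisymmetrizes. By Lemma~1,
$$
\int_Ef\le|E|+1,\qquad
\int_Eg\le\Bigl(r+\frac n2\Bigr)|E|+\frac n2 .
$$
The first of these, with $E=\{f>1\}$, gives $\int(f-1)_+\le1$. The
second gives
$$
\int\min(f,1)\,g=\int_0^1ds\int_{\{f>s\}}g
\le\Bigl(r+\frac n2\Bigr)r+\frac n2 .
$$
Since $f=(f-1)_++\min(f,1)$, we find
$\int fg\le r(n-r+1)+(r+\frac n2)r+\frac n2
=r(\frac{3n}2+1)+\frac n2$. This is~\eqref{eq:step}.

Insert \eqref{eq:strings} into \eqref{eq:vector}, and integrate over
$u_n,\dots,u_1$ in turn, using \eqref{eq:step} with $r=1,\dots,n$. The
resulting constant is
$$
\frac{(3n/2)^n}{(n!)^2}\prod_{r=1}^n\Bigl(1+\frac2{3n}+\frac1{3r}\Bigr)
\le\frac{(3n/2)^n}{(n!)^2}\;e\,n^{1/3}.
$$
For $n\ge2$ we have $e\,n^{1/3}\le\sqrt{2\pi n}\le n!\,(e/n)^n$, so the
constant is at most $(3e/2)^n/n!$. For a block of one particle the left
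hand side is $3<3e/2$. This settles the case of one block.

It remains to see that \eqref{eq:vector} is multiplicative. Suppose it
holds for $P',K'$ and for $P'',K''$, and let $P=P'\ox P''$. Expand
$X=\sum X_\alpha\ox Z_\alpha$ and $\Phi=\sum\Phi_\beta\ox\phi_\beta$,
with orthonormal $Z_\alpha=P''Z_\alpha P''$ and orthonormal
$\phi_\beta=P''\phi_\beta$. Fix the variables $\uu'$ of the first group.
Apply \eqref{eq:vector} in the second group to the operator
$\sum V_{X_\alpha}(\uu')Z_\alpha$ and to each component of
$(P'T_{\uu'}\ox1)\Phi$ along an orthonormal basis of the first factor.
The integral over $\uu''$ is then at most
$$
K''\sum_{\alpha,\beta}|V_{X_\alpha}(\uu')|^2\,
\|P'T_{\uu'}\Phi_\beta\|^2 .
$$
Integrating over $\uu'$ gives at most $K'K''\|X\|_2^2\|\Phi\|^2$.
\end{proof}

For a spinless pure state, Lieb's inequalities~\cite{Lieb} say in our
normalization that $\int|V_\rho|^t\le(2/t)^{dn}$ for $t\ge2$, with the
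reverse inequality for $1\le t\le2$. Fermi statistics replaces these
exponential bounds by factorial ones.

\begin{cor}
Let $\rho$ be a pure state of $n$ fermions, and $K_n=(3e/2)^n/n!$. Then
$$
\int|V_\rho|^t\ge K_n^{\,t/2-1}\quad(1\le t\le2),\qquad
\int|V_\rho|^t\le K_n^{\,\min(t,4)/2-1}\quad(2\le t<\infty),
$$
and $-\int|V_\rho|^2\log|V_\rho|^2\ge\log n!-n\log(3e/2)$.
\end{cor}

\begin{proof}
Under the probability measure $|V_\rho|^2\,d\uu$, the variable
$y=|V_\rho|^2$ has mean at most $K_n$, by Theorem~1. Apply Jensen's
inequality to $y^{t/2-1}$ for $t\le4$, and to $-\log y$. For $t>4$, use
$|V_\rho|\le1$.
\end{proof}

\section{Examples}

One family of states shows that every power of $n!$ in Corollary~1 is
optimal, including the change of behaviour at $t=4$.

\begin{exa}
Take $d=q=1$, and let $\rho$ be the Slater determinant of the $n$ lowest
oscillator states. Its wave function is proportional to
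$\prod_{i<j}(x_i-x_j)\,e^{-|\xx|^2/2}$. Rescaling the centre of mass and
the relative coordinates turns it into the spin-polarized ground state
of the $n$-body harmonium, without changing $\int|V_\rho|^t$.

Let $A$ be the oscillator lowering operator, and
$\alpha=(x+ip)/\sqrt2$. From $A\Pi_{x,p}+\Pi_{x,p}A=2\alpha\Pi_{x,p}$ we
get, for a one-body operator $X$ supported on the $n$ lowest levels,
$$
\alpha^2V_X=\tfrac14V_{A^2X+2AXA+XA^2}.
$$
The Hilbert--Schmidt norms of $A^2X$, $AXA$ and $XA^2$ are at most
$n-1$, $n$ and $n+1$ times that of~$X$. So with $h=1+|\alpha|^4/n^2$ we
have $\int h\,|V_X|^2\le2\|X\|_2^2$. Taking the $n$-th tensor power of
this positive quadratic form gives
$\int h^{\ox n}|V_\rho|^2\le2^n$. Since $\int du/h=2\pi n$, the
Cauchy--Schwarz inequality yields
\begin{equation}
\int|V_\rho|\le(4\pi n)^{n/2},\qquad\text{that is,}\qquad
\int|W_\rho|\,d\xx\,d\pp\le(\pi n)^{n/2}.
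\label{eq:sea}
\end{equation}
By H\"older's inequality, $\int|V_\rho|^t$ is at most
$(\int|V_\rho|)^{2-t}$ for $1\le t\le2$, and at least that for $t\ge2$.
Thus Corollary~1 is optimal for $1\le t\le4$, up to factors $e^{O(n)}$.

For general $d$ and $q$, multiply all orbitals by one Gaussian in the
remaining coordinates and by one spinor. This leaves $\int|W_\rho|$
unchanged and multiplies $\int|V_\rho|^t$ by the $n$-th power of a
constant.
\end{exa}

\begin{exa}
For $t>4$ we test the same state near the origin. The function
$\gamma(u)=\frac n2e^{-n(x^2+p^2)}$ is a probability density for~$du$.
By rotation invariance, $\int\gamma\,\Pi_{x,p}\,du$ is diagonal in the
oscillator basis. The $k$-th level has $V=(-1)^kL_k(2s)e^{-s}$, where
$s=x^2+p^2$. The Laplace transform of the Laguerre polynomials then
gives the familiar formula~\cite{CG}
$$
\int\gamma\,\Pi_{x,p}\,du
=\frac n{n+1}\Bigl(\frac{1-n}{1+n}\Bigr)^{A^\dg A}.
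$$
The determinant contains $n(n-1)/2$ quanta, so
$$
\Bigl|\int V_\rho\,\gamma^{\ox n}\Bigr|
=\Bigl(\frac n{n+1}\Bigr)^n\Bigl(\frac{n-1}{n+1}\Bigr)^{n(n-1)/2}
\ge e^{-n-1}.
$$
Jensen's inequality and $\gamma\le n/2$ now give
$\int|V_\rho|^t\ge(2/n)^n\,e^{-t(n+1)}$. Hence for no finite $t$ can the
bound $1/n!$ be improved by more than an exponential factor.
\end{exa}

\section{Spin-free Wigner functions}

We now pass to the function $W_\rho$, and drop every symmetry assumption
on~$\rho$. What is needed is only that some block antisymmetrizer carry
a weight that is not too small. Put
$c_0=\bigl(2^dq^3\sqrt{3e/2}\,\bigr)^{-1}$.

\begin{lem}
Let $\rho$ be any $n$-body state, $P$ a block antisymmetrizer with block
sizes $k_j$, and $w=\tr(\rho^2P)/\tr\rho^2$. Then
$$
\int|W_\rho|\,d\xx\,d\pp\ge
c_0^n\,w^3\Bigl(\prod_jk_j!\Bigr)^{1/2}\tr\rho^2 .
$$
\end{lem}

\begin{proof}
Let $X=P\rho P$, so that $X\ge0$ and $\|X\|_1\le1$. In an eigenbasis of
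$\rho$, with eigenvalues~$r_\nu$,
$$
\|X\|_2^2=\sum_{\nu,\nu'}r_\nu r_{\nu'}|P_{\nu\nu'}|^2
\ge\sum_\nu r_\nu^2P_{\nu\nu}^2\ge w^2\,\|\rho\|_2^2 ,
$$
the last step by the Cauchy--Schwarz inequality.

Let $\rho'$ be the sum of the conjugates of $\rho$ by all $q^{2n}$
products $\sigma^{\kappa_1}\ox\dots\ox\sigma^{\kappa_n}$. Then
$\rho'\ge\rho$ and $\rho'=q^n(\tr_{\rm spin}\rho)\ox1$. Thus $V_{\rho'}$
equals $q^{2n}V_\rho$ where all the $\kappa$ vanish, and is zero
elsewhere. It follows that
$$
\|V_{\rho'}\|_{L^1}=(2^dq)^n\int|W_\rho|,\qquad
\|V_{\rho'}\|_{L^2}\le q^{2n}\|\rho\|_2 .
$$
Moyal's identity, H\"older's inequality and Theorem~1 with $Y=X$ give
$$
\|X\|_2^2=\tr(\rho X)\le\tr(\rho'X)
\le\|V_{\rho'}\|_{L^{4/3}}\|V_X\|_{L^4}
\le\|V_{\rho'}\|_{L^1}^{1/2}\,\|V_{\rho'}\|_{L^2}^{1/2}\,
K^{1/4}\|X\|_2^{1/2}.
$$
Squaring, we get
$\int|W_\rho|\ge(2^dq^3)^{-n}K^{-1/2}\|X\|_2^3/\|\rho\|_2$, and the
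claim follows.
\end{proof}

The exchange index involves two particles at a time. Even so, a negative
value forces many particles into a few antisymmetric blocks.

\begin{thm}
There is a constant $c>0$, depending only on $d$ and $q$, with the
following property. Every $n$-body state with $\eps(\rho)\le-\dl$, where
$0<\dl\le1$, satisfies
\begin{equation}
\int|W_\rho|\,d\xx\,d\pp\ \ge\ c^n\,(n!)^{\sqrt\dl/2}\,\tr\rho^2 .
\label{eq:negativity}
\end{equation}
For fermions, that is for $\dl=1$, one may take $c=c_0$.
\end{thm}

\begin{proof}
For $\dl=1$, use Lemma~2 with one block and $w=1$. Let $\dl<1$.

\textit{A Young diagram with long columns.} The state
$\rho^2/\tr\rho^2$ assigns a probability to each isotypic component of
the symmetric group $S_n$, that is, to each Young diagram~$\lambda$.
Write $\lambda_i$ for its row lengths, $k_1\ge k_2\ge\cdots$ for its
column lengths, and $Z=\sum_jk_j^2\le n^2$. By Frobenius'
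formula~\cite{FH}, $\sum_{i<j}\tau_{ij}$ acts on that component as the
number
$$
\sum_i\binom{\lambda_i}2-\sum_j\binom{k_j}2\ge-\frac{Z-n}2 .
$$
By \eqref{eq:index}, the mean of $Z$ is therefore at least
$\dl n^2+(1-\dl)n$. Since $Z\le n^2$, the event $Z\ge\dl n^2$ has
probability at least $1/n$. There are at most $2^{n-1}$ diagrams. So we
can fix one with $Z\ge\dl n^2$ and probability at least
$1/(n2^{n-1})\ge4^{-n}$.

Put $m=\lceil1/\dl\rceil$ and $k=k_1+\dots+k_m$, allowing empty columns.
From $nk_1\ge Z$ we get $k\ge\dl n$, hence $n-k\le(m-1)k$. Therefore
$$
\sum_{j>m}k_j^2\le k_m(n-k)\le(m-1)\,k_m\,k
\le\sum_{\substack{i,j\le m\\ i\ne j}}k_ik_j .
$$
This says that $Z\le k^2$, and so $k\ge\sqrt\dl\,n$.

\textit{A block antisymmetrizer of large weight.} Let $P$ have blocks of
sizes $k_1,\dots,k_m$, together with $n-k$ blocks of size one. Let $\nu$
be the diagram left after deleting the first $m$ columns of~$\lambda$,
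and let $S^\lambda$, $S^\nu$ be the irreducible representations. The
subgroup $S_{k_1}\times\dots\times S_{k_m}\times S_{n-k}$ has index
$$
I=\binom nk\frac{k!}{k_1!\cdots k_m!}\le2^nm^k .
$$
The diagram $\lambda$ arises from $\nu$ by adding vertical strips of
sizes $k_m,\dots,k_1$. By Pieri's rule~\cite{FH}, $S^\lambda$ thus occurs
in the representation induced from
$\mathrm{sgn}\ox\dots\ox\mathrm{sgn}\ox S^\nu$. Hence
$\dim S^\lambda\le I\dim S^\nu$. By Frobenius reciprocity, $P$ has rank
at least $\dim S^\nu$ on~$S^\lambda$.

The average of the conjugates of $P$ under $S_n$ is positive and
central. On $S^\lambda$ it equals that rank divided by
$\dim S^\lambda$, which is at least $1/I$. Some conjugate of $P$, again
a block antisymmetrizer with the same sizes, therefore has weight
$$
w\ge4^{-n}/I\ge8^{-n}m^{-k}.
$$

\textit{The estimate.} We have
$\prod_{j\le m}k_j!\ge k!/m^k\ge e^{-n}(n/m)^k$. With
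$c_1=c_0/(512\sqrt e)$, Lemma~2 gives
$\int|W_\rho|\ge c_1^n(n/m^7)^{k/2}\tr\rho^2$. If $n\ge m^7$, it follows
that
$$
\int|W_\rho|\ge c_1^n\,(n/m^7)^{\sqrt\dl\,n/2}\,\tr\rho^2 .
$$
If $n<m^7$, the same inequality follows from Lemma~2 with $P=1$.
Finally, $n^n\ge n!$ and
$m^{\sqrt\dl}\le(2/\dl)^{\sqrt\dl}\le2e^{2/e}<5$. So
\eqref{eq:negativity} holds with $c=5^{-7/2}c_1$.
\end{proof}

Since $\tr\rho^2\ge e^{-S(\rho)}$, where $S$ is the von Neumann entropy,
the purity factor only changes $c$ for states whose entropy per particle
is bounded.

\section{Examples}

We first complete the proof of~\eqref{eq:main}.

\begin{exa}
Let $k=\min\bigl(n,\lceil\sqrt\dl\,n\rceil+1\bigr)$. Put $k$ particles
in the determinant of Example~1. Put the others in a product of
Gaussians of fixed width, whose centres recede from the origin and from
one another. The expectation of $\tau_{ij}$ is $-1$ within the
determinant, and tends to zero for every other pair. Hence
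$\eps\to-k(k-1)/(n(n-1))$. This limit is strictly below $-\dl$ if $k<n$,
while $\eps=-1$ if $k=n$. The Gaussian factors have positive Wigner
functions, so by~\eqref{eq:sea},
$$
\int|W_\rho|\le(\pi k)^{k/2}\le\pi^{n/2}\,n^{1+\sqrt\dl\,n/2}.
$$
Together with Theorem~2, this proves~\eqref{eq:main}.

Now put all $n$ particles in translates of one Gaussian, with a common
spinor. Then $W_\rho>0$, and as the centres separate, $\eps$ takes every
value in $(0,1]$. So no positive value of the index forces any
negativity.
\end{exa}

\begin{exa}
Let $\Gamma$ be any normalized Gaussian in the $dn$ coordinates of
spinless particles, with arbitrary correlations between them. By
symplectic invariance, its function $V$ satisfies
$\int|V|^{4/3}=(3/2)^{dn}$. For any normalized antisymmetric $\Psi$,
Moyal's identity, H\"older's inequality and Corollary~1 give
$$
|\langle\Gamma,\Psi\rangle|^2\le(3/2)^{3dn/4}K_n^{1/4}.
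$$
Every expansion $\Psi=\sum_jz_j\Gamma_j$ in explicitly correlated
Gaussians therefore has $\sum_j|z_j|\ge(n!)^{1/8}e^{-O(n)}$.
\end{exa}

\begin{exa}
In first-quantized simulations on a quantum computer, each electron
occupies $\ell$ qubits. The Pauli strings, each given mass $2^{-\ell}$,
satisfy~\eqref{eq:frame}, so Corollary~1 applies to them. Here
$-\log\int|V_\rho|^4$ is the second stabilizer R\'enyi
entropy~\cite{LOH}. It is thus at least $\log n!-n\log(3e/2)$ for every
antisymmetric pure state, whatever the value of~$\ell$.

A pure stabilizer state has $|V|\in\{0,1\}$, hence
$\|V\|_{L^{4/3}}=1$. As in Example~4, its fidelity with an antisymmetric
pure state is at most $K_n^{1/4}$. The magic state that implements a $T$
gate is a real combination of stabilizer states with total absolute
weight $\sqrt2$~\cite{HC}. Clifford gates, Pauli measurements and the
discarding of qubits send stabilizer states to mixtures of them. A
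protocol consuming $N_T$ magic states therefore reaches fidelity at most
$2^{N_T/2}K_n^{1/4}$. To prepare any antisymmetric pure state with
fidelity $1/2$, one needs
$N_T\ge\frac12\log_2(1/K_n)-2=\frac12n\log_2n-O(n)$.
\end{exa}

\section{Conclusion}

The two signs in the exchange relation of~\cite{OW,BG} look alike, but
their consequences differ greatly. A bias towards the Bose sign is
compatible with a classical probability density. Any fixed bias towards
the Fermi sign forces the negativity of a pure state to grow like a
power of~$n!$, and \eqref{eq:main} gives that power exactly.

Two matters are left open. We have not found the best exponential
factors, and with our constants \eqref{eq:negativity} is informative
only for large~$n$. Nor do we know whether the factor $\tr\rho^2$ can be
removed. This affects the leading order only for states whose entropy is
of order $n\log n$ or more.

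\end{document}
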